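\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
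\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\title{Invariant K\"ahler structures and proper subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-abelian compact connected Lie group $K$ we construct a compact Hamiltonian $K$-manifold which has a compatible complex structure invariant under a maximal torus, but none invariant under $K$. When $K$ is semisimple, every proper closed subgroup of $K$ preserves such a structure.
\end{abstract}

\maketitle

\section{Introduction}
A basic question about a compact Hamiltonian $K$-manifold $M$, where $K$ is a compact connected Lie group, is whether it is \emph{$K$-K\"ahler}, that is, whether it has a $K$-invariant complex structure compatible with the symplectic form. This is so for toric manifolds \cite{delzant} and for circle actions in dimension four \cite{karshon}. In \cite{tolman}, S.~Tolman found an obstruction for torus actions. By applying it to a maximal torus $T\subset K$, C.~Woodward showed in \cite{woodward-mf} that a multiplicity free manifold need not be $K$-K\"ahler. In some cases nothing is lost in the passage to $T$: being $T$-K\"ahler is equivalent to being $K$-K\"ahler for a class of multiplicity free $\SO(5)$-manifolds \cite[Theorem 9.1]{woodward-spherical}, and for multiplicity free $\U(2)$-manifolds with trivial principal isotropy group \cite[Section 3]{gvw}. This raises the question whether every $T$-K\"ahler Hamiltonian $K$-manifold is $K$-K\"ahler, which would reduce the K\"ahlerizability problem to the case of tori. To our knowledge it has not been decided for any non-abelian group.

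In this paper we show that the answer is negative for every non-abelian $K$. It does not help to test more subgroups: Theorem~\ref{thm:main} gives a compact Hamiltonian $K$-manifold which is $H$-K\"ahler for a closed subgroup $H$ exactly when $H$ does not contain the commutator subgroup $[K,K]$. For $K=\SO(3)$ the reduction to $T$ already fails in dimension six, with isolated $T$-fixed points, on the blow-up of $\PP^3$ along a line (Theorem~\ref{thm:six}).

Our manifolds are symplectic blow-ups of a projective space $\PP(V)$ along the orbit of a weight vector whose weight $\lambda$ is regular and dominant. Section~\ref{sec:background} collects what we need about these orbits, which go back to B.~Kostant and S.~Sternberg \cite{ks}, about symplectic blow-ups \cite{mcduff,gs}, and about projective manifolds. In Section~\ref{sec:criterion} we find an obstruction to $K$-invariant complex structures on such a blow-up: the irreducible representation $V(\lambda)$ must occur in $V$. The proof uses Mori theory, which N.~Lindsay and D.~Panov \cite{lp} employed earlier to exclude K\"ahler structures on Tolman's manifold. Section~\ref{sec:subgroups} contains the main theorem. It rests on the fact that $V(\lambda)$ can be absent from $V$ and still embed in $V$ after restriction to any proper closed subgroup. The six-dimensional example is worked out in Section~\ref{sec:six}. In Section~\ref{sec:products} we observe that all our examples become $K$-K\"ahler after taking the product with a large flag manifold.

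None of our examples is multiplicity free, and we do not decide the question for multiplicity free manifolds of a general group. A combinatorial criterion for those to be $K$-K\"ahler is given in \cite{cpv}.

\subsection*{Notation}
We write $\fk$ and $\ft$ for the Lie algebras of $K$ and $T$, $G$ for the complexification of $K$, and $B\supset T$ for a Borel subgroup of $G$. A weight $\lambda$ is viewed both as a character of $T$ and as a $T$-invariant element of $\fk^*$, so that $\xi\in\ft$ acts on a vector of weight $\lambda$ by $2\pi i\lambda(\xi)$. It is \emph{regular} if its coadjoint stabilizer is $T$. Representations are finite-dimensional and unitary, with inner products linear in the first entry. Complex structures on manifolds are integrable. For a compact group $H$, possibly disconnected, acting symplectically on $M$, we say that $M$ is \textbf{$H$-K\"ahler} if it has an $H$-invariant compatible complex structure.

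\section{Background}\label{sec:background}

\subsection*{Symplectic orbits in projective space}
Let $\PP(V)$ be the space of lines in a Hermitian vector space $V$, and let $\om_V$ be the Fubini--Study form in the class $c_1(\Oc(1))$. Its pullback to the unit sphere $S(V)$ is $d\theta$, where
\[
\theta=\frac1{2\pi i}\ip{dz}{z}.
\]
A smooth map $\varphi\colon K\to S(V)$ with $\varphi(kt)=\lambda(t)\varphi(k)$ for all $t\in T$ induces a map $[\varphi]\colon K/T\to\PP(V)$. The pullback of $[\varphi]^*\om_V$ to $K$ is $d(\varphi^*\theta)$. We denote by $\theta_\lambda$ the left invariant $1$-form on $K$ which equals $\lambda$ at the identity.

\begin{lemma}[cf.\ \cite{ks}]\label{lem:orbit}
Let $V$ be a representation of $K$, let $v\in V$ be a unit vector of regular weight $\lambda$, and put $\varphi_v(k)=kv$. Then $\varphi_v^*\theta=\theta_\lambda$, the form $d\theta_\lambda$ descends to a symplectic form on $K/T$, and $[\varphi_v]$ is an embedding. If $v$ is a highest weight vector, its image $K\cdot[v]$ is a complex submanifold.
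\end{lemma}

\begin{proof}
The functional $\xi\mapsto\frac1{2\pi i}\ip{\xi v}{v}$ on $\fk$ is invariant under the stabilizer of $[v]$, in particular under $T$, and agrees with $\lambda$ on $\ft$. Hence it equals $\lambda$. This gives $\varphi_v^*\theta=\theta_\lambda$ and shows that the stabilizer of $[v]$ is $T$. The form $d\theta_\lambda(\xi,\xi')=-\lambda([\xi,\xi'])$ has kernel $\ft$ because $\lambda$ is regular. If $B$ fixes $[v]$, then $K\cdot[v]=G\cdot[v]$ since $G=KB$.
\end{proof}

\begin{example}\label{ex:su2}
Let $K=\SU(2)$ with its diagonal torus, and let $V=\operatorname{Sym}^3\C^2$. If $x,y$ is the standard basis of $\C^2$, then
\[
v_3=x^3,\quad v_1=\sqrt3\,x^2y,\quad v_{-1}=\sqrt3\,xy^2,\quad v_{-3}=y^3
\]
is an orthonormal basis of $V$ in which $v_j$ has weight $j$. For $k=\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$ put $r=|b|^2$. Expanding $\sqrt3(ax+by)^2(-\bar bx+\bar ay)$ in this basis, we get
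\begin{equation}\label{eq:orbit}
kv_1=\bigl(-\sqrt3\,a^2\bar b,\ (1-3r)a,\ (2-3r)b,\ \sqrt3\,\bar ab^2\bigr).
\end{equation}
The orbit of $[v_1]$ is a symplectic sphere in $\PP^3$. It is one of the minimal spheres of the Veronese sequence \cite{bjrw}.
\end{example}

\subsection*{Blow-ups}
We recall the symplectic blow-up \cite{mcduff,gs} in a form that is easy to compare with the complex one. Let $H$ be a compact Lie group acting unitarily on $V$, and let $Z\subset\PP(V)$ be a compact connected $H$-stable symplectic submanifold of real codimension $2c\ge4$. Let $N\subset T\PP(V)|_Z$ be its symplectic normal bundle. Polar decomposition of $\om_V|_N$ with respect to the Fubini--Study metric makes $N$ a Hermitian vector bundle.

Sending an element of $N_z\subset T_z\PP(V)=\Hom(z,z^\perp)$ to its graph defines a map $\gamma\colon N\to\PP(V)$. Its derivative along the zero section is the identity, so it identifies a small disk bundle in $N$ with a neighborhood of $Z$. Let $\widetilde N\to N$ be the fiberwise blow-up of the origin. Replacing the disk bundle by its preimage in $\widetilde N$ yields an $H$-manifold $M_Z$ and an equivariant map
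\[
\pi\colon M_Z\to\PP(V),\qquad E:=\pi^{-1}(Z)=\PP(N).
\]
We use two smooth $H$-equivariant line bundles on $M_Z$. The first is $L=\pi^*\Oc(1)$. The second, $\Ec$, is the pullback to $\widetilde N$ of the tautological bundle of $\PP(N)$, glued by means of its tautological section to the trivial bundle on $M_Z\setminus E$. Thus $\Ec$ has an invariant section whose zero set is $E$. We put
\[
h=c_1(L),\qquad e=c_1(\Ec).
\]

\begin{definition}
A closed $H$-invariant $2$-form $\eta$ on $M_Z$ is \textbf{$H$-admissible} if it represents $-e$ and restricts to a K\"ahler form on every fiber of $E\to Z$. Given $\eta$ and $\eps>0$, we set
\[
\om_\eps=\pi^*\om_V+\eps\eta .
\]
Two submanifolds $Z_0,Z_1$ as above are \textbf{$H$-isotopic} if there is a smooth path of $H$-equivariant embeddings $Z_0\to\PP(V)$ with symplectic images, starting at the inclusion and ending at an embedding with image $Z_1$.
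\end{definition}

The next proposition is essentially well known. We prove it in the equivariant form that we need.

\begin{proposition}\label{prop:blowup}
\begin{enumerate}[(a)]
\item There exist $H$-admissible forms. For each of them, $\om_\eps$ is symplectic for all sufficiently small $\eps>0$.
\item If $Z$ is a complex submanifold, then $M_Z$ is the $H$-manifold underlying the complex blow-up of $\PP(V)$ along $Z$. For a suitable $H$-admissible form, $\om_\eps$ is K\"ahler for all sufficiently small $\eps>0$.
\item Let $Z_0$ and $Z_1$ be $H$-isotopic, and choose $H$-admissible forms on $M_{Z_0}$ and $M_{Z_1}$. For all sufficiently small $\eps>0$ there is an $H$-equivariant symplectomorphism $(M_{Z_0},\om_\eps)\to(M_{Z_1},\om_\eps)$ under which the equivariant line bundles $L$ correspond, as do the bundles $\Ec$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (a). An invariant unitary connection on $N$ induces a connection on $\Ec$ near $E$. Patch it with the trivial connection on $M_Z\setminus E$ using an invariant cut-off function. The negative of the real part of the resulting Chern form is $H$-admissible.

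Now let $\eta$ be any $H$-admissible form. The connection on $N$ and a compatible almost complex structure on $Z$ define almost complex structures $I$ on $N$ and $\widetilde I$ on $\widetilde N$ for which $\widetilde N\to N$ is pseudoholomorphic. Along the zero section $I$ is compatible with $\gamma^*\om_V$, so it is tamed by this form on a small closed disk bundle. Let $U\subset M_Z$ be the preimage of that disk bundle. On $U$ we have $\pi^*\om_V(w,\widetilde Iw)\ge0$, with equality only if $d\pi(w)=0$. A nonzero vector $w$ in the kernel of $d\pi$ is tangent to a fiber of $E\to Z$, and then $\eta(w,\widetilde Iw)>0$. By compactness of the unit tangent bundle over $U$, the form $\om_\eps$ tames $\widetilde I$ on $U$ for small $\eps>0$. On the closure of $M_Z\setminus U$ the form $\pi^*\om_V$ is already nondegenerate. This proves (a).

For (b), note that $N$ is now a complex subbundle of $T\PP(V)|_Z$ and that $\gamma$ is holomorphic on its fibers. Let $g=(g_1,\dots,g_c)$ be local holomorphic equations for $Z$ with independent differentials. In a smooth local trivialization of $N$ we then have $g(\gamma(z,w))=A(z,w)w$, where $A$ is a smooth complex matrix and $A(z,0)$ is invertible. Hence $\gamma$ lifts to a diffeomorphism from a neighborhood of $E$ in $\widetilde N$ onto a neighborhood of the exceptional divisor of the complex blow-up. Take for $\eta$ the Chern form of an invariant Hermitian metric on $\Oc(-E)$ which extends the natural metric on $\Oc_{\PP(N)}(1)$. It is admissible and of type $(1,1)$. The compactness argument above, applied to the complex structure of the blow-up, shows that $\om_\eps$ is positive for small $\eps>0$.

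We turn to (c). The construction of $M_Z$, $\pi$, $L$ and $\Ec$ depends smoothly on $Z$. The blow-ups along an $H$-isotopy $(Z_s)$ therefore form a smooth $H$-equivariant fiber bundle over an interval, which we trivialize equivariantly. The first paragraph of the proof gives a smooth family of admissible forms. Since the admissible forms on a given blow-up form a convex set, we can join the ends of this family to the two prescribed forms. The estimates in (a) are uniform in compact families. For small $\eps$ we thus obtain a path of invariant symplectic forms on a fixed manifold, all in the class $h-\eps e$, and the equivariant Moser theorem applies. The assertion about $L$ and $\Ec$ follows from the homotopy invariance of equivariant vector bundles.
\end{proof}

\subsection*{Projective manifolds}
We will use the following results from algebraic geometry. Parts (a) to (c) are the cone theorem, the basepoint-free theorem and the Kawamata--Viehweg vanishing theorem \cite[Theorems 1.24, 3.3 and 2.64]{km}. Part (d) is due to S.~Kobayashi and T.~Ochiai \cite[Theorem 1.1]{ko}; see also \cite[Chapter I, \S1]{fujita}.

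\begin{theorem}\label{thm:ag}
Let $X$ be a smooth projective variety of dimension $n$ with canonical bundle $K_X$, and let $L$ be a nef line bundle on $X$ with $c_1(L)^n>0$.
\begin{enumerate}[(a)]
\item The closed cone of curves of $X$ is generated by its classes on which $c_1(X)\le0$ together with classes of rational curves $C$ satisfying $0<c_1(X)\cdot C\le n+1$.
\item If $L^m\otimes K_X^{-1}$ is ample for some $m>0$, then $L=f^*A$ for a birational morphism $f\colon X\to Y$ onto a normal projective variety and an ample line bundle $A$ on $Y$.
\item $H^j(X,K_X\otimes L^m)=0$ for all $j,m>0$.
\item If $A$ is an ample line bundle on an $n$-dimensional projective variety $Y$ with $c_1(A)^n=1$ and $\dim H^0(Y,A)\ge n+1$, then $(Y,A)\cong(\PP^n,\Oc(1))$.
\end{enumerate}
\end{theorem}

\section{A K\"ahlerizability criterion for blow-ups along orbits}\label{sec:criterion}
In this section $K$ is semisimple, so that its symplectic actions on compact manifolds are Hamiltonian. The idea behind the criterion is that a $K$-invariant compatible complex structure on $M_Z$ produces a \emph{holomorphic} equivariant blow-down to $\PP(V)$, whose center has to contain a highest weight line.

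\begin{proposition}\label{prop:criterion}
Let $V$ be a representation of the semisimple group $K$, let $v\in V$ be a unit vector of regular dominant weight $\lambda$, and put $Z=K\cdot[v]$. Assume that $Z$ has real codimension $2c\ge4$ and is $T$-isotopic to a complex submanifold. Fix a $K$-admissible form on $M_Z$. Then the following hold for all sufficiently small $\eps>0$:
\begin{enumerate}[(a)]
\item $(M_Z,\om_\eps)$ is $T$-K\"ahler;
\item $(M_Z,\om_\eps)$ is $K$-K\"ahler if and only if $V(\lambda)$ occurs in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=\dim_\C\PP(V)$. By Proposition~\ref{prop:blowup}, for small $\eps$ there is a $T$-invariant compatible complex structure $J'$ such that $X'=(M_Z,J')$ is the blow-up of $\PP(V)$ along a connected $T$-stable complex submanifold of codimension $c$. Under this identification $L$ is $T$-equivariantly the pullback of $\Oc(1)$, and $e$ is the class of the exceptional divisor. This proves (a) and shows that
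\begin{equation}\label{eq:top}
H^2(M_Z,\Z)=\Z h\oplus\Z e,\quad c_1(M_Z)=(n+1)h-(c-1)e,\quad h^n=1,\quad h^{n-1}e=0.
\end{equation}

If $V(\lambda)$ occurs in $V$, we can join $v$ to a highest weight vector by a path of unit vectors of weight $\lambda$. By Lemma~\ref{lem:orbit} this is a $K$-isotopy from $Z$ to a complex submanifold, and Proposition~\ref{prop:blowup} gives the ``if'' part of (b).

For the converse, assume that $V(\lambda)$ does not occur in $V$, and take $\eps$ so small that $J'$ exists and
\[
\tau:=\frac{\eps}{c-1}\le\frac1{2(n+1)}.
\]
Suppose that $J$ is a $K$-invariant complex structure compatible with $\om_\eps$, and write $X=(M_Z,J)$. As $X$ is K\"ahler with $b_2=2$, we have $H^{2,0}(X)=0$, so $X$ is projective. The harmonic representatives of $h$ and $e$ are invariant $(1,1)$-forms. They are the Chern forms of invariant unitary connections, which make $L$ and $\Ec$ into $K$-equivariant holomorphic line bundles. A suitable tensor product of their powers is very ample and embeds $X$ equivariantly in a projective space. Since $K$ is Zariski dense in $G$, the action of $K$ extends to an algebraic action of $G$ on $X$. We reach a contradiction in four steps.

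\emph{Step 1: $L$ is nef.} By \eqref{eq:top},
\begin{equation}\label{eq:ray}
\bigl(1-\tau(n+1)\bigr)h=[\om_\eps]-\tau c_1(X).
\end{equation}
Hence $h$ is nonnegative on the part of the closed cone of curves where $c_1(X)\le0$. If $C$ is a curve with $0<c_1(X)\cdot C\le n+1$, then \eqref{eq:ray} gives
\[
h\cdot C>-\frac{\tau(n+1)}{1-\tau(n+1)}\ge-1,
\]
and so the integer $h\cdot C$ is nonnegative. By Theorem~\ref{thm:ag}(a), $L$ is nef.

Equation~\eqref{eq:ray} also shows that for large $m$ the class $mh+c_1(X)$ is the sum of a K\"ahler class and a nef class, hence ample. Theorem~\ref{thm:ag}(b) provides a birational morphism $f\colon X\to Y$ with $Y$ normal and $L=f^*A$, where $A$ is ample and $c_1(A)^n=1$.

\emph{Step 2: sections of adjoint bundles.} The structures $J$ and $J'$ are joined by a path of $T$-invariant compatible almost complex structures. The virtual $T$-module
\[
\sum_j(-1)^jH^j(X,K_X\otimes L^m)
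\]
is the equivariant index of a twisted Dolbeault--Dirac operator, which is constant along such a path. It may therefore be computed on $X'$. The direct image of $K_{X'}$ on $\PP(V)$ is $K_{\PP(V)}$, and its higher direct images vanish. Moreover $K_{\PP(V)}\cong\Oc(-n-1)$ equivariantly, because the semisimple group $K$ acts trivially on $\det V$. So the index is the equivariant Euler characteristic of $\Oc(m-n-1)$ on $\PP(V)$. By Theorem~\ref{thm:ag}(c), and because a $K$-module is determined by its restriction to $T$, we obtain isomorphisms of $K$-modules
\begin{equation}\label{eq:sections}
H^0(X,K_X\otimes L^{n+1})\cong\C,\qquad H^0(X,K_X\otimes L^{n+2})\cong V^*.
\end{equation}

\emph{Step 3: $Y$ is $\PP(V)$.} Let $\sigma$ span the first space in \eqref{eq:sections} and let $D$ be its divisor. Then $D$ is $K$-stable, and its class is $(c-1)e\ne0$, so $D\neq0$. Since $h$ is nef and $h^{n-1}\cdot D=0$, every component $D_j$ of $D$ satisfies $h^{n-1}\cdot D_j=0$. This means that $\dim f(D_j)<n-1$. As $Y$ is normal, $f_*\Oc(D)=\Oc_Y$, and multiplication by $\sigma$ is an isomorphism
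\[
H^0(Y,A)=H^0(X,L)\longrightarrow H^0(X,L\otimes\Oc(D))\cong V^*.
\]
It is $K$-equivariant because $\sigma$ is invariant. By Theorem~\ref{thm:ag}(d), the linear system of $L$ identifies $Y$ with $\PP(V)$. Thus $f\colon X\to\PP(V)$ is equivariant, and $L\cong f^*\Oc(1)$ as equivariant line bundles.

\emph{Step 4: a curve of area zero.} The set $f(D)$ is nonempty, closed and $G$-stable. By Borel's fixed point theorem it contains a line $y$ spanned by a highest weight vector of $V$. The weight $\nu$ of this vector is dominant and, by assumption, different from $\lambda$. So $\nu$ is not in the Weyl group orbit of $\lambda$. By Step~3, the $T$-stable fiber $F=f^{-1}(y)$ has positive dimension.

Let $p\in F$ be a $T$-fixed point. Then $T$ acts on $L_p$ with weight $-\nu$. Since we also have $L=\pi^*\Oc(1)$, the line $\pi(p)$ has weight $\nu$. The $T$-fixed points of $Z\cong K/T$ are lines whose weights lie in the Weyl group orbit of $\lambda$. Hence $\pi(p)\notin Z$, that is,
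\begin{equation}\label{eq:avoid}
F^T\cap E=\emptyset.
\end{equation}

Choose a circle $S\subset T$ with $X^S=X^T$. If $S$ acts trivially on $F$, let $C$ be any curve in $F$. It misses $E$ by \eqref{eq:avoid}, so $e\cdot C=0$. Otherwise let $C$ be the closure of a nontrivial orbit of $S^\C\cong\C^\times$ in $F$. The degree of $\Ec$ on $C$ is proportional to the difference of the $S$-weights of $\Ec$ at the two ends of the orbit. By \eqref{eq:avoid} the smooth invariant section of $\Ec$ is nonzero at both ends, so both weights are zero and again $e\cdot C=0$. In either case $h\cdot C=0$, because $f$ contracts $C$. Therefore $\int_C\om_\eps=0$, which is impossible for a curve in a K\"ahler manifold.
\end{proof}

\section{Proper subgroups}\label{sec:subgroups}
We can now state our main result. Its proof follows three lemmas.

\begin{theorem}\label{thm:main}
Let $K$ be a non-abelian compact connected Lie group. There is a compact connected Hamiltonian $K$-manifold $M$ such that the following are equivalent for every closed subgroup $H$ of $K$:
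\begin{enumerate}[(1)]
\item $M$ is $H$-K\"ahler;
\item $H$ does not contain $[K,K]$.
\end{enumerate}
In particular, $M$ is $T$-K\"ahler but not $K$-K\"ahler. If $K$ is semisimple, then $M$ is $H$-K\"ahler for every proper closed subgroup $H$.
\end{theorem}

The first lemma is a known finiteness property of semisimple groups. It lets us use one representation and one value of $\eps$ for all subgroups.

\begin{lemma}\label{lem:finite}
Let $K\ne\{1\}$ be semisimple with trivial center. There are finitely many proper closed subgroups $H_1,\dots,H_m$ such that every proper closed subgroup of $K$ is contained in a conjugate of one of them.
\end{lemma}

\begin{proof}
Write $K$ as a product of simple groups $K_l$ with Lie algebras $\fk_l$. Let $\Gamma$ be the disjoint union of the Grassmannians of real subspaces of $\fk$ and of complex subspaces of the spaces $\End(\fk_l\otimes\C)$. As $\Gamma$ is a finite union of compact $K$-manifolds, the stabilizers of its points fall into finitely many conjugacy classes. By Jordan's theorem there is an integer $j$ such that every finite subgroup of every $K_l$ has a normal abelian subgroup of index at most $j$. The homomorphisms from a given finite group to a compact Lie group fall into finitely many conjugacy classes, so the same is true of the subgroups of $K_l$ of order at most $j$. It therefore suffices to show that a proper closed subgroup $H$ either fixes a point of $\Gamma\setminus\Gamma^K$, or projects to a group of order at most $j$ in some $K_l$.

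If the Lie algebra $\fh$ of $H$ is not an ideal, it is such a point of $\Gamma$. Otherwise $\fh$ is a sum of some, but not all, of the $\fk_l$, and $H$ has finite image in some $K_l$. Let $A$ be a normal abelian subgroup of this image of index at most $j$. We are done if $A$ is trivial. If it is not, consider the linear span $\Ac$ of $\Ad(A)$ in $\End(\fk_l\otimes\C)$. This is a commutative semisimple algebra, stable under $H$. If it were stable under the connected group $K$, then $K$ would fix each of its finitely many minimal idempotents, and Schur's lemma would give $\Ac=\C\cdot\mathrm{id}$. But the only scalar automorphism of a simple Lie algebra is the identity, and $\Ad$ is injective on $K_l$. Hence $\Ac\in\Gamma\setminus\Gamma^K$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $H$ be a proper closed subgroup of $K$ and let $\lambda$ be a dominant weight. There is a representation $W$ of $K$ in which $V(\lambda)$ does not occur, together with an $H$-equivariant linear isometric embedding $V(\lambda)\to W$.
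\end{lemma}

\begin{proof}
Let $R$ be an irreducible representation of $H$. Since $K$ is connected, $K/H$ has positive dimension, so the space of $L^2$-sections of $K\times_HR\to K/H$ is infinite-dimensional. By Frobenius reciprocity, $V(\nu)$ occurs in it with the finite multiplicity $\dim\Hom_H(V(\nu),R)$. Hence $R$ occurs in $V(\nu)$ for some $\nu\ne\lambda$. Decompose $V(\lambda)$ into an orthogonal sum of irreducible $H$-modules and let $W$ be the direct sum of one such $V(\nu)$ for each summand.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $W$ be a representation of $K$ and let $v\in W$ be a unit vector of regular dominant weight $\lambda$. Let $H$ be a closed subgroup for which there is an $H$-equivariant linear isometric embedding $\iota\colon V(\lambda)\to W$. Then the orbit $K\cdot[v\oplus0]\subset\PP(W\oplus W)$ is $H$-isotopic to a complex submanifold.
\end{lemma}

\begin{proof}
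Let $u\in V(\lambda)$ be a highest weight vector of length one. For $0\le s\le\pi/2$ define
\[
\varphi_s\colon K\to S(W\oplus W),\qquad\varphi_s(k)=(\cos s)\,kv\ \oplus\ (\sin s)\,\iota(ku).
\]
These maps are equivariant for left multiplication by $H$, and $\varphi_s(kt)=\lambda(t)\varphi_s(k)$ for $t\in T$. By Lemma~\ref{lem:orbit}, applied to $v$ and to $u$,
\[
\varphi_s^*\theta=(\cos^2s)\,\theta_\lambda+(\sin^2s)\,\theta_\lambda=\theta_\lambda .
\]
So $[\varphi_s]^*\om_{W\oplus W}$ is a symplectic form on $K/T$, and $[\varphi_s]$ is an immersion. It is injective because $[\varphi_s(k)]$ determines $k[v]$ if $s<\pi/2$, and determines $k[u]$ if $s=\pi/2$. The image of $[\varphi_{\pi/2}]$ is the image of the complex submanifold $K\cdot[u]$ under a linear embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z(K)$ be the center of $K$. A closed subgroup $H$ maps onto $K/Z(K)$ if and only if it contains $[K,K]$: indeed $K=[K,K]\,Z(K)$, and $K=H\,Z(K)$ implies $[K,K]=[H,H]$. We may therefore replace $K$ by $K/Z(K)$. Then $K$ is semisimple with trivial center, and (2) says that $H\ne K$.

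Take $H_1,\dots,H_m$ as in Lemma~\ref{lem:finite}, put $H_0=T$, and fix a regular dominant weight $\lambda$. Let $W$ be the direct sum of the representations which Lemma~\ref{lem:rep} provides for $H_0,\dots,H_m$. Then $V(\lambda)$ does not occur in $W$, but embeds $H_j$-equivariantly and isometrically in $W$ for every $j$. The case $j=0$ shows that $W$ contains a unit vector $v$ of weight $\lambda$. Put
\[
V=W\oplus W,\qquad Z=K\cdot[v\oplus0].
\]
As $Z\subset\PP(W\oplus0)$, its real codimension in $\PP(V)$ is at least $2\dim_\C W\ge4$. By Lemma~\ref{lem:rotate}, $Z$ is $H_j$-isotopic to a complex submanifold for every $j$.

Choose a $K$-admissible form on $M_Z$; it is $H_j$-admissible for all $j$. By Propositions~\ref{prop:blowup} and~\ref{prop:criterion} we can choose $\eps>0$ such that $M=(M_Z,\om_\eps)$ is not $K$-K\"ahler, but has an $H_j$-invariant compatible complex structure $J_j$ for each $j$. Any proper closed subgroup $H$ lies in $kH_jk^{-1}$ for some $k\in K$ and some $j$, and then $k_*J_j$ is an $H$-invariant compatible complex structure.
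\end{proof}

\section{Dimension six}\label{sec:six}
The manifolds just constructed have large dimension and non-isolated $T$-fixed points. For $\SO(3)$ and its maximal torus, an explicit isotopy lets us dispense with the second copy of $W$.

\begin{theorem}\label{thm:six}
There is a compact connected six-dimensional Hamiltonian $\SO(3)$-manifold $M$ with the following properties:
\begin{enumerate}[(a)]
\item $M$ is $T$-equivariantly symplectomorphic to the complex blow-up of $\PP^3$ along a coordinate line, equipped with a K\"ahler form and a diagonal circle action;
\item $M$ has exactly six $T$-fixed points;
\item $M$ is not $\SO(3)$-K\"ahler.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Example~\ref{ex:su2} and work with $K=\SU(2)$, whose center acts trivially on $\PP(V)$. Let $\lambda=1$ and $Z=K\cdot[v_1]$. We show that $Z$ is $T$-isotopic to the line $\ell$ through $[v_1]$ and $[v_{-1}]$.

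Let $\varphi(k)=kv_1$ as in \eqref{eq:orbit}, let $\psi(k)=(0,a,b,0)$, and for $0\le s\le\pi/2$ put
\[
\varphi_s=(\cos s)\,\varphi+i(\sin s)\,\psi .
\]
These maps are equivariant for left multiplication by $T$ and satisfy $\varphi_s(kt)=\lambda(t)\varphi_s(k)$. They take values in $S(V)$ because $\ip{\varphi}{\psi}$ is real. Up to an isometric embedding, $\psi$ is the orbit map of $x\in\C^2$, so $\psi^*\theta=\varphi^*\theta=\theta_\lambda$ by Lemma~\ref{lem:orbit}. From \eqref{eq:orbit} we get
\[
\ip{d\psi}{\varphi}-\ip{d\varphi}{\psi}=-|a|^2\,d(1-3r)-|b|^2\,d(2-3r)=3\,dr,
\]
and therefore
\begin{equation}\label{eq:exact}
\varphi_s^*\theta=\theta_\lambda+\frac{3\sin s\cos s}{2\pi}\,dr .
\end{equation}
The last term is closed. Hence $[\varphi_s]^*\om_V$ is a symplectic form on $K/T$, and $[\varphi_s]$ is an immersion.

We know that $[\varphi_0]$ is injective, so let $s>0$ and write $\varphi_s(k)=(z_3,z_1,z_{-1},z_{-3})$. Evaluate \eqref{eq:exact} on the generator of left multiplication by $T$. Since $r$ is invariant under this action, we find that $\sum_jj|z_j|^2$ does not depend on $s$. Its value at $s=\pi/2$ gives
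\[
3|z_3|^2+|z_1|^2-|z_{-1}|^2-3|z_{-3}|^2=1-2r .
\]
Thus the point $[\varphi_s(k)]$ determines $r$. Furthermore
\[
z_1=\bigl((1-3r)\cos s+i\sin s\bigr)a,\qquad z_{-1}=\bigl((2-3r)\cos s+i\sin s\bigr)b,
\]
and the two coefficients are nonzero. So $[\varphi_s(k)]$ determines $[a:b]$, that is, the coset $kT$. We have obtained a $T$-isotopy from $Z$ to $\ell$.

Let $M=(M_Z,\om_\eps)$ for a $K$-admissible form and a sufficiently small $\eps$. Part (a) follows from Proposition~\ref{prop:blowup}. The normal weights of $\ell$ are $2,-4$ at $[v_1]$ and $4,-2$ at $[v_{-1}]$. There are thus two fixed points over each of these points, and with $[v_3]$ and $[v_{-3}]$ this gives (b). Finally, $V(1)=\C^2$ does not occur in the irreducible representation $V$, so (c) follows from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Six is the smallest possible dimension for $\SO(3)$. The nontrivial Hamiltonian actions in lower dimension are the standard ones on $S^2$, $S^2\times S^2$ and $\PP^2$, see \cite{iglesias}. In dimension six the action has complexity one; such actions were classified by R.~Chiang in \cite{chiang}.
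\item As a $T$-manifold, $M$ is a smooth projective toric variety with the action of a circle subgroup. It therefore passes every test for K\"ahlerizability that involves only the $T$-action, including the one in \cite{tolman}.
\end{enumerate}
\end{remark}

\section{Products with flag manifolds}\label{sec:products}
We close with a statement about $K$ that does follow from the existence of a $T$-invariant structure. It is an application of minimal coupling, for which we refer to \cite[Chapter 1]{gls}. Fix a $K$-invariant K\"ahler form $\beta$ on $K/T\cong G/B$.

\begin{proposition}\label{prop:product}
Let $(M,\om)$ be a compact Hamiltonian $K$-manifold which is $T$-K\"ahler. For all sufficiently large $t$, the product $(M\times K/T,\ \om\oplus t\beta)$ with the diagonal action is $K$-K\"ahler.
\end{proposition}

\begin{proof}
Let $\mu$ be the momentum map, with $d\mu^\xi=\om(\xi_M,\cdot)$. Let $\vartheta$ be the left invariant Maurer--Cartan form of $K$, and let $\vartheta_\ft$ be its image under the $T$-equivariant projection $\fk\to\ft$. For $0\le s\le1$ consider the closed form
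\[
\Omega_s=\om-d\ip{\mu}{\vartheta_\ft}-s\,d\ip{\mu}{\vartheta-\vartheta_\ft}
\]
on $K\times M$. The form $\Omega_0$ descends to the coupling form of the bundle $q\colon K\times_TM\to K/T$, and the $1$-form $\ip{\mu}{\vartheta-\vartheta_\ft}$ descends as well. So the $\Omega_s$ define cohomologous $K$-invariant forms on $K\times_TM$ which restrict to $\om$ on the fibers. For large $t$ all the forms $\Omega_s+t\,q^*\beta$ are symplectic, and by Moser's theorem they are $K$-equivariantly symplectomorphic.

The form $\Omega_1$ is the pullback of $\om$ under $(k,m)\mapsto km$. Hence the equivariant diffeomorphism $[k,m]\mapsto(km,kT)$ identifies $\Omega_1+t\,q^*\beta$ with $\om\oplus t\beta$. On the other hand, a $T$-invariant compatible complex structure on $M$ lets $B$ act holomorphically on $M$ through its quotient $T^\C$. This gives $K\times_TM\cong G\times_BM$ a $K$-invariant complex structure. The connection $\vartheta_\ft$ is compatible with it and has curvature of type $(1,1)$. So $\Omega_0$ has type $(1,1)$, and $\Omega_0+t\,q^*\beta$ is K\"ahler for large $t$.
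\end{proof}

\begin{remark}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:product}, for every non-abelian $K$ there is a $K$-K\"ahler product of two compact Hamiltonian $K$-manifolds in which one factor is not $K$-K\"ahler.
\end{remark}

\end{document}
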